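# Poisson pair correlation and saturation of spectral rigidity for screwons in the quantum Rajeev-Ranken model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantized screwons of the Rajeev-Ranken (RR) model are the states of a rotating quartic oscillator with coupling $\lambda$ and wavenumber $k$. From numerical diagonalization, Krishnaswami and Vishnu reported Poisson level statistics and a spectral rigidity that saturates at a value proportional to $\sqrt E$. We prove that, for almost every $(\lambda,k)$, the exact spectrum has Poisson pair correlation. This is the two-level Berry-Tabor conjecture for the model. It implies the linear laws $L$ and $L/15$ for the number variance and rigidity in windows of any fixed length $L$. We also show that, for all $\lambda,k>0$, the rigidity saturates at order $E^{3/4}$, up to a logarithmic factor. The square-root law therefore does not persist at high energies.

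**Contents.** 1 Introduction · 2 Screwon spectrum via the radial action · 3 Counting nearly equal energy differences · 4 Energy level statistics · 5 Discussion · A Evaluating the WKB error

## 1 Introduction

The RR model [1] governs screw-type waves in a scalar field theory pseudodual to the SU(2) principal chiral model. It was quantized as an anharmonic oscillator in [2]. For fixed axial momentum $p_z$, in the units of [3], its Hamiltonian is

$$H_{RR}=\frac{p_x^2+p_y^2}{2}+\frac g2L_z+\Big(\frac{g^2}{8}-\frac{gp_z}{2}+\frac{k^2}{2}\Big)r^2+\frac{g^2}{8}r^4+\frac{p_z^2+k^2}{2},\qquad g=\lambda k .$$

We take $\lambda,k>0$. Measuring $r$ in units of $(2/g)^{1/3}$ gives $H_{RR}=\frac12(g/2)^{2/3}H+\frac12(p_z^2+k^2)$, where

$$H=-\nabla^2+r^4+ar^2+\omega L_z,\qquad \omega=(4g)^{1/3},\qquad a=\Big(\frac2g\Big)^{4/3}\Big(\frac{g^2}4-gp_z+k^2\Big).\tag{1}$$

It suffices to study $H$. Since $\omega$ determines $g$ and $\partial a/\partial k>0$ at fixed $g$, the map $(\lambda,k)\mapsto(a,\omega)$ is a diffeomorphism onto its image. A statement valid for almost every $(a,\omega)$ thus holds for almost every $(\lambda,k)$.

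Let $N(E)$ count the eigenvalues $E_i\le E$ of $H$. Then $N(E)\sim E^{3/2}/6$, so the mean density is $d(E)=\sqrt E/4$ and the unfolded levels are $\xi_i=\max(E_i,0)^{3/2}/6$. We write $\langle\cdot\rangle_X$ for the average over $X\le E\le2X$ with weight $d(E)$. The number variance $\Sigma_X^2(L)$ is the variance, under this average, of the number of levels within $L/2d(E)$ of $E$. The rigidity is the average of

$$\Delta_3(L,E)=\min_{A,B}\frac1L\int_{-L/2}^{L/2}\Big[N\Big(E+\frac y{d(E)}\Big)-Ay-B\Big]^2dy .$$

Krishnaswami and Vishnu [3] computed about $2\times10^4$ levels. They observed Poisson spacing statistics, along with $\Sigma^2\approx L$ and $\Delta_3\approx L/15$ for small $L$. They also fitted a $\sqrt E$ law to the saturation value of $\Delta_3$. In this article, we establish the following.

**Theorem 1.** *Fix $p_z$. For Lebesgue almost every $(\lambda,k)$ and every bounded interval $B$,*

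$$\lim_{\Xi\to\infty}\frac1\Xi\,\#\{(i,j):\ i\ne j,\ \xi_i\le\Xi,\ \xi_i-\xi_j\in B\}=|B|.\tag{2}$$

*For these parameters and every $L>0$, $\Sigma^2_X(L)\to L$ and $\langle\Delta_3(L,E)\rangle_X\to L/15$ as $X\to\infty$.*

**Theorem 2.** *For all $\lambda,k,b>0$ and $p_z\in\mathbb R$, there are $c,C>0$ such that, for large $X$,*

$$cX^{3/4}\le\langle\Delta_3(L,E)\rangle_X\le CX^{3/4}\log^4X\qquad\text{whenever}\quad bX^{3/4}\le L\le X^{15/16}.\tag{3}$$

Equation (2) is the two-level case of the conjecture of Berry and Tabor [4]. It has been proved for almost all flat tori [5]. Under Diophantine conditions, it is known for flat 2-tori [6], tori with flux [7], three-dimensional boxes [8] and the three-particle Sutherland model [9]. In each of these systems the energies are explicit quadratic polynomials in the quantum numbers. Screwon energies have no known closed form, and their classical approximation is neither polynomial nor homogeneous. Our idea of taking a second moment over two parameters comes from Sarnak [5], and from Zelditch and Zworski's work on quantum maps and phase shifts [10].

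The exponent $3/4$ in (3) is the one suggested by Berry's semiclassical theory [11], which was applied to homogeneous potentials in [12]. That theory predicts saturation at order $\sqrt{N(E)}$, which equals $\sqrt E$ for billiards [13]. The reduction of such questions to lattice point counting, and rigorous results on the fluctuations of $N(E)$ for integrable surfaces, may be found in [14].

In Section 2, we obtain a quantization condition whose error is controlled for all quantum numbers. Section 3 contains the main new estimate, a bound on how often two pairs of levels have nearly the same difference and nearly the same response to a change in $a$. The theorems are proved in Section 4, and Section 5 lists what remains open.

We write $f\lesssim f_1$ for $f=O(f_1)$ and $f\asymp f_1$ for two-sided bounds. Constants are uniform for bounded $(a,\omega)$. The large parameter $R$ is the size of the quantum numbers, so that $E\asymp R^{4/3}$.

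## 2 Screwon spectrum via the radial action

Here, we approximate the levels and their first two derivatives with respect to $a$ by classical quantities. A state with $n$ radial nodes and angular momentum $l$ is labelled by $m=(\nu,l)$, where $\nu=2n+|l|+1$. Its energy is

$$E_m=e_m(a)+\omega l,$$

with $e_m$ independent of $\omega$.

### 2.1 Classical action

Put $u=r^2$ and $P(u)=Eu-l^2-au^2-u^3$. For large $E$, when classical motion is possible, $P$ has roots $u_0<0\le u_1\le u_2$. Define

$$I(E,l,a)=\frac1{2\pi}\int_{u_1}^{u_2}\sqrt P\,\frac{du}u,\qquad J=2I+|l|=\frac1{2\pi}\oint\sqrt P\,\frac{du}u .\tag{4}$$

We set $I=0$ when there is no classical motion. The contour encloses $0,u_1,u_2$ but not $u_0$, and the pole at $0$ supplies the term $|l|$.

For $a=0$, the allowed region is $|l|\le l_*E^{3/4}$ with $l_*^4=4/27$. By the contour formula, $J$ is analytic in $(E,l^2,a)$ near this region, including at $l=0$ and at circular orbits. Differentiating (4) gives $J_E\asymp E^{-1/4}$ and $-\partial I/\partial|l|\asymp1$ throughout the region.

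Define $\mathcal E(\nu,l,a)$ by $J(\mathcal E,l,a)=\nu$. It is analytic near $\{0\le|l|\le\nu,\ \nu>0,\ a=0\}$ and obeys

$$\mathcal E(R\nu,Rl,R^{2/3}a)=R^{4/3}\mathcal E(\nu,l,a).\tag{5}$$

We denote $\mathcal E$ and $\partial_a\mathcal E$ at $a=0$ by $F(\nu,l)$ and $G(\nu,l)$.

As a function of $c=l^2$, the period $J_E(1,l,0)$ satisfies the classical Picard-Fuchs equation $((4-27c^2)J_E')'=\frac{15}4J_E$. It is regular at the circular orbit, so

$$J_E(1,l,0)=\tfrac12\,3^{-1/4}\;{}_2F_1\Big(\frac16,\frac56;1;\frac{1-l^2/l_*^2}2\Big).$$

The series has positive decreasing coefficients $1,\frac5{36},\dots$, and its argument lies in $[0,\frac12]$. Hence, with $t_0=J_E(1,0,0)<1$,

$$\frac{\partial J_E}{\partial(l^2)}<0\qquad\text{and}\qquad\frac{36}{41}\,t_0\le J_E(1,l,0)\le t_0\qquad\text{for }|l|\le l_*.\tag{6}$$

Let $\rho(E,l)=-J_a/J_E$ at $a=0$. This is $G$ expressed in terms of $E$ and $l$. For small $l$,

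$$J=c_0E^{3/4}+c_1l^2E^{-3/4}+O(l^4),\qquad\rho=c_2E^{1/2}+c_3\,l^2/E+O(l^4),\qquad c_i>0.\tag{7}$$

The sign of $c_1$ follows from (6). For $c_3$, note from (4) that $\partial J_a/\partial(l^2)=J_{EE}$, which is negative at $l=0$. Thus the positive quantity $-J_a$ increases with $l^2$ while $J_E$ decreases.

### 2.2 Uniform quantization condition

Let $N_l(E)$ count the radial eigenvalues $e_m(a)\le E$ with given $l$. We show in Appendix A that, for large $E$ and all $l$,

$$N_l(E)=\big\lfloor I+\tfrac12+\theta\big\rfloor\qquad\text{with}\qquad|\theta|\lesssim\frac1{1+\min(|l|,I)}.\tag{8}$$

Applying (8) at an eigenvalue and just below it gives

$$e_m(a)=\mathcal E(m,a)+O\Big(\frac{\nu^{1/3}}{1+\min(n,|l|)}\Big),\qquad E_m=F(m)+O(\nu).\tag{9}$$

At energies of order $R^{4/3}$, an interval of length $w$ therefore holds $O(1+wR^{-1/3})$ levels of given $l$. Once $\min(n,|l|)$ exceeds a constant, consecutive levels of given $l$ are separated by $\asymp R^{1/3}$.

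**Remark.** Since $F$ involves no parameters, (1) and (9) give the $(\lambda k)^{2/3}$ dispersion relation of [2,3] with relative error $O(\nu^{-1/3})$. For bounded $(a,\omega)$, this holds without the restriction $|l|\ll n$.

### 2.3 Dependence of the levels on $a$

From now on, $\epsilon=R^{-1/2000}$. If $\nu\asymp R$ and $\min(n,|l|)\gtrsim\epsilon R$, then

$$\big|\partial_a^j\,[e_m(a)-\mathcal E(m,a)]\big|\lesssim\epsilon^{-2}R^{(j-2)/3}\qquad\text{for }j=0,1,2.\tag{10}$$

To see this, let $H_l$ be the radial operator at a real value of $a$. Since $r^4+ar^2\ge(r^4-a^2)/2$, we have $\|r^2\psi\|^2\le\langle\psi,(2H_l+a^2)\psi\rangle$. On a circle $|z-e_m|=cR^{1/3}$ with $c$ small, the spectral theorem then gives $\|r^2(H_l-z)^{-1}\|\lesssim R^{1/3}$.

By analytic perturbation theory [15], $e_m$ extends holomorphically to a disc of radius $\asymp R^{-1/3}$ about $a$, with values inside that circle. Cauchy's estimate and (5) show that $f=e_m-\mathcal E$ satisfies $|f^{(K)}|\lesssim_KR^{(K+1)/3}$ for $K\ge1$.

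On the real axis, $|f|\lesssim\epsilon^{-1}R^{-2/3}$ by (9). The interpolation inequality $\|f^{(j)}\|_\infty\lesssim_Ks^{-j}\|f\|_\infty+s^{K-j}\|f^{(K)}\|_\infty$, with $K=4000$ and $s=R^{-1/3-1/K}$, now gives (10).

## 3 Counting nearly equal energy differences

Here, we estimate the number of quadruples of levels that will enter the variance of the pair correlation. A volume bound turns out to be just insufficient. We gain a power of $R$ from a curvature property of the classical energy.

### 3.1 A nonvanishing curvature

Let $z=(E,y,\tilde y)$ range over $Z=\{1\le E\le2,\ |y|,|\tilde y|\le l_*E^{3/4}\}$. With $h=y-\tilde y$ held fixed, consider the following functions of $(\nu,\tilde\nu,l)$:

$$\Phi_0=F(\nu,l)-F(\tilde\nu,l-h),\qquad\Psi_0=G(\nu,l)-G(\tilde\nu,l-h).$$

Evaluating derivatives at the point $(J(E,y,0),J(E,\tilde y,0),y)$, put

$$\mathbf t=\nabla\Phi_0\times\nabla\Psi_0,\qquad\mathcal K(z)=\mathbf t\cdot(\operatorname{Hess}\Phi_0)\,\mathbf t .$$

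The function $\mathcal K$ is analytic on a connected neighbourhood of $Z$. We show that it is not identically zero.

Take $z=(1,y,0)$ with $y>0$ small. The surface $\Phi_0=0$ has coordinates $(E,l)$, with $\nu=J(E,l,0)$ and $\tilde\nu=J(E,l-h,0)$. On it, $\Psi_0=\rho(E,l)-\rho(E,l-h)$. By (7), at our point,

$$\partial_E\Psi_0=-c_3y^2+O(y^4),\qquad\partial_l\Psi_0=2c_3y+O(y^3).$$

So $\mathbf t\ne0$, and $\mathbf t$ is tangent to a level curve $\mathbf x(l)$ of $\Psi_0$ in this surface, along which $E'=2/y+O(y)$. Differentiating $\Phi_0(\mathbf x(l))=0$ twice, we find that $E''$ cancels and

$$\mathbf x'\cdot(\operatorname{Hess}\Phi_0)\,\mathbf x'=-\nabla\Phi_0\cdot\mathbf x''=-\left[\frac{J_{EE}E'^2+2J_{El}E'+J_{ll}}{J_E}\right]_{l=0}^{l=y}.$$

The same value of $E'$ is used at both limits. At $E=1$, (7) gives

$$\frac{J_{EE}}{J_E}=-\frac14+\frac{3c_1}{2c_0}l^2+O(l^4),\qquad\frac{J_{El}}{J_E}=-\frac{2c_1}{c_0}l+O(l^3),\qquad\frac{J_{ll}}{J_E}=\text{const}+O(l^2).$$

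Hence $\mathbf x'\cdot(\operatorname{Hess}\Phi_0)\,\mathbf x'=2c_1/c_0+O(y^2)\ne0$.

The standard sublevel estimate for analytic functions, a consequence of Weierstrass preparation, now applies. There is $\gamma\in(0,1]$ such that, on a compact neighbourhood of $Z$,

$$\operatorname{vol}\{z:|\mathcal K(z)|\le\delta\}\lesssim\delta^{\gamma}.\tag{11}$$

### 3.2 Good and bad pairs

Fix $1<\kappa\le2$ and let $\mathcal W=\{m:R^{4/3}\le F(m)<\kappa R^{4/3}\}$. Call a pair $p=(m,\tilde m)$ *admissible* if $m\in\mathcal W$, $\tilde m\ne m$ and $|F(m)-F(\tilde m)|\le CR$. By (9), we can choose $C$ so that this includes all pairs of distinct labels with $m\in\mathcal W$ and $|E_m-E_{\tilde m}|\le R$.

The *position* of $p$ is $z=(F(m)/R^{4/3},\,l/R,\,\tilde l/R)$. It lies within $O(R^{-1/3})$ of $Z$. Divide $z$-space into cubes of side $\epsilon^3$, keeping those that contain a position. A cube is *good* if, throughout it,

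$$|\mathcal K|\ge\epsilon,\qquad|y-\tilde y|\ge\epsilon,\qquad\epsilon\le|y|,|\tilde y|\le l_*E^{3/4}-\epsilon .$$

These definitions do not depend on where $(a,\omega)$ lies in a fixed bounded set. Both labels of a pair in a good cube satisfy (10).

By (11), the remaining *bad* cubes have total volume $O(\epsilon^\gamma)$. Each cube contains the positions of $O(\epsilon^9R^3)$ triples $(\nu,l,\tilde l)$. So the bad cubes account for $O(\epsilon^\gamma R^3)$ triples.

### 3.3 Lattice points near a curve

Fix a good cube and an integer $h$. Let $\mathcal A$ be the set of admissible pairs in the cube with $l-\tilde l=h$. Given $m$, there are $O(R^{2/3})$ choices of $\tilde\nu$, so $|\mathcal A|\lesssim R^{8/3}$. For $p,q\in\mathcal A$, put

$$\delta_p(a)=e_m(a)-e_{\tilde m}(a),\qquad D(a)=\delta_p(a)-\delta_q(a).$$

For fixed $a$ and $p$, let $\mathcal N(\alpha,\beta)$ count the $q\in\mathcal A$ with $|D(a)|\le\alpha R^{1/3}$ and $|D'(a)|\le\beta R^{-1/3}$. We claim that

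$$\mathcal N(\alpha,\beta)\lesssim\epsilon^{-5}R\,(1+\alpha)(1+\beta),\tag{12}$$

$$\mathcal N(\alpha,\beta)\lesssim\epsilon^{-9}R^{15/16}\qquad\text{if }\alpha\lesssim R^{-7/8}\text{ and }\beta\lesssim R^{1/16}.\tag{13}$$

Identify pairs with the points $(\nu,\tilde\nu,l)\in\mathbb Z^3$. They lie in a ball of radius $O(\epsilon^3R)$. On this ball define

$$\Phi=R^{-1/3}[\mathcal E(\nu,l,a)-\mathcal E(\tilde\nu,l-h,a)],\qquad\Psi=R^{2/3}\,\partial_a\Phi .$$

By (10), at the points being counted, $\Phi$ and $\Psi$ lie in intervals of lengths $O(\alpha+\epsilon^{-2}/R)$ and $O(\beta+\epsilon^{-2})$. By (5),

$$\nabla\Phi=\mathbf g_1+O(\epsilon^3),\qquad\nabla\Psi=\mathbf g_2+O(\epsilon^3),\qquad R\operatorname{Hess}\Phi=\mathsf H+O(\epsilon^3),\tag{14}$$

where $\mathbf g_1,\mathbf g_2,\mathsf H$ are the values of $\nabla\Phi_0,\nabla\Psi_0,\operatorname{Hess}\Phi_0$ for the centre of the cube. These are bounded. Since $|\mathcal K|\ge\epsilon$, we have $|\mathbf g_1\times\mathbf g_2|\gtrsim\epsilon$, and the unit vector $\hat{\mathbf t}$ along $\mathbf g_1\times\mathbf g_2$ satisfies $|\hat{\mathbf t}\cdot\mathsf H\hat{\mathbf t}|\gtrsim\epsilon$. In particular, every vector $\mathbf v$ obeys

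$$|\mathbf v-(\hat{\mathbf t}\cdot\mathbf v)\hat{\mathbf t}|\lesssim\epsilon^{-1}\big(|\mathbf g_1\cdot\mathbf v|+|\mathbf g_2\cdot\mathbf v|\big).\tag{15}$$

**Proof of (12).** By (14) and (15), the map $\mathbf x\mapsto(\Phi,\Psi,\hat{\mathbf t}\cdot\mathbf x)$ sends distinct lattice points of the ball to points at distance $\gtrsim\epsilon$. The images of the counted points lie in a box with sides $O(1+\alpha)$, $O(\beta+\epsilon^{-2})$ and $O(R)$. Comparing volumes gives (12).

**Proof of (13).** Let $\Lambda=\epsilon^{-3}R^{1/16}$, and let $\mathcal S$ be a maximal $\Lambda$-separated subset of the counted points. Then $\mathcal N\lesssim\Lambda^3|\mathcal S|$.

If $\mathbf v\neq 0$ is a difference of points of $\mathcal S$, then (14) gives $|\mathbf g_i\cdot\mathbf v|\lesssim\epsilon^3|\mathbf v|+R^{1/16}\lesssim\epsilon^3|\mathbf v|$. By (15), $\mathbf v$ makes an angle $O(\epsilon^2)$ with $\pm\hat{\mathbf t}$. For two such differences $\mathbf v,\mathbf w$, the quantity $\mathbf v\cdot(\operatorname{Hess}\Phi)\mathbf w$ therefore has constant sign on the ball and size $\gtrsim\epsilon\Lambda^2/R$.

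Suppose that $\mathbf x,\ \mathbf x+\mathbf v,\ \mathbf x+\mathbf w$ and $\mathbf x+\mathbf v+\mathbf w$ all belong to $\mathcal S$. Integrating over the parallelogram gives

$$|\Phi(\mathbf x+\mathbf v+\mathbf w)-\Phi(\mathbf x+\mathbf v)-\Phi(\mathbf x+\mathbf w)+\Phi(\mathbf x)|\gtrsim\epsilon^{-5}R^{-7/8}.$$

This is impossible for large $R$, because $\Phi$ varies by $O(R^{-7/8})$ on $\mathcal S$. So no nonzero difference occurs twice in $\mathcal S$.

We finish as in Jarník's count of lattice points on a convex arc [16]. Order $\mathcal S$ by $\hat{\mathbf t}\cdot\mathbf x$. Successive differences are distinct integer vectors, each with $|\mathbf v|\le2\,\hat{\mathbf t}\cdot\mathbf v$, so their lengths sum to $O(R)$. Any $s$ distinct nonzero vectors of $\mathbb Z^3$ have total length $\gtrsim s^{4/3}$. Hence $|\mathcal S|\lesssim R^{3/4}$, which proves (13).

## 4 Energy level statistics

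### 4.1 Cumulative level distribution

Here, we determine the size of the fluctuations of $N(E)$ for every $(a,\omega)$. Write $I^{(l)}(E)=I(E-\omega l,l,a)$. Completing the square in the momenta shows that the semiclassical level count is

$$M(E)=\int I^{(l)}\,dl=\frac14\int_0^\infty\Big[E-u^2-\Big(a-\frac{\omega^2}4\Big)u\Big]_+du .$$

Thus $M'=d(E)+O(1)$ and $M''=O(E^{-1/2})$. Since $\partial_lI^{(l)}$ has bounded variation, $\sum_lI^{(l)}=M+O(1)$. Summing (8) over $l$ gives

$$N(E)=M(E)+O(E^{3/4}).\tag{16}$$

**Mean square fluctuation.** On average, the error is much smaller:

$$\frac1X\int_{X/2}^{3X}(N-M)^2\,dE\lesssim X^{3/4}\log^4X.\tag{17}$$

Let $R=X^{3/4}$, and let $\mathcal L(E)$ be the set of $l$ with $\min(|l|,I^{(l)})\ge\sqrt R$. Only $O(\sqrt R)$ other sectors contribute to $N-M$, each by $O(1)$.

In $\mathcal L$, we may bound $\theta$ in (8) above and below by $\pm C/\sqrt R$. The periodic functions $\lfloor x+\frac12\pm C/\sqrt R\rfloor-x$ have bounded variation and mean $O(R^{-1/2})$. The Koksma and Erdős-Turán inequalities [17] give

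$$|N-M|\lesssim\sqrt R+\sum_{1\le j\le\sqrt R}\frac1j\,\Big|\sum_{l\in\mathcal L(E)}\exp(2\pi ijI^{(l)})\Big|.\tag{18}$$

Split the inner sum according to the sign of $l$, and again at $|l|=C_1R^{2/3}$, where $C_1$ is a large constant.

For $|l|\le C_1R^{2/3}$, (7) gives $\partial_l^2I^{(l)}\asymp1/R$. Van der Corput's second derivative test [17] bounds these parts by $R^{2/3}(j/R)^{1/2}+(R/j)^{1/2}\lesssim\sqrt R$.

For $|l|>C_1R^{2/3}$, we have $2\partial_l\partial_EI^{(l)}=J_{El}-\omega J_{EE}$. By (6), the first term has size $|l|R^{-7/3}$ and dominates the second, which is $O(R^{-5/3})$. For $l,\tilde l$ of the same sign it follows that

$$|\partial_E(I^{(l)}-I^{(\tilde l)})|\asymp|l^2-\tilde l^2|R^{-7/3},\qquad|\partial_E^2(I^{(l)}-I^{(\tilde l)})|\lesssim|l^2-\tilde l^2|R^{-11/3}.$$

The energies for which both $l$ and $\tilde l$ lie in $\mathcal L(E)$ form an interval. Expanding the square and integrating by parts once, each of these parts has mean square

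$$\lesssim R+\sum_{0<\tilde l<l\lesssim R}\frac R{l^2-\tilde l^2}\lesssim R\log^2R .$$

Minkowski's inequality in (18) now gives (17).

**Oscillation due to diametral orbits.** Let $\hat\varphi(t)=\int\varphi(x)\exp(-2\pi itx)\,dx$ be smooth and supported in a small neighbourhood of $t_0$, with $\hat\varphi(t_0)=1$. Then, as $E\to\infty$,

$$\Big|\sum_m\varphi\Big(\frac{E_m-E}{E^{1/4}}\Big)\Big|\sim\frac{t_0}{2\sqrt{2c_1}}\,E^{3/8}.\tag{19}$$

To prove this, put $R=E^{3/4}$, $J^{(l)}=J(E-\omega l,l,a)$ and $t^{(l)}=E^{1/4}J_E(E-\omega l,l,a)$. As $\varphi$ decays rapidly, only arguments of size at most $R^{1/100}$ matter. Each value of $l$, and each value of $n$, occurs in $O(R^{1/100})$ such terms.

By (9), replacing $E_m$ by $\mathcal E+\omega l$ therefore costs $O(R^{1/10})$ in total. So does linearizing the argument to $(\nu-J^{(l)})/t^{(l)}$. Apart from $O(R^{1/100})$ values of $l$ near the circular orbits, we may then sum over all $\nu\equiv l+1\pmod2$. Poisson summation gives

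$$\sum_\nu\varphi\Big(\frac{\nu-J^{(l)}}{t^{(l)}}\Big)=\frac{t^{(l)}}2\sum_{j\in\mathbb Z}\hat\varphi\Big(\frac{jt^{(l)}}2\Big)\exp\big[-\pi ij(J^{(l)}-l-1)\big].$$

By (6), only $j=2$ contributes, and only for small $|l|/R$. The sum in (19) thus equals

$$\frac12\sum_lt^{(l)}\hat\varphi(t^{(l)})\exp(-2\pi iJ^{(l)})+O(R^{1/10}).$$

On the support of the summand, $|\partial_lJ^{(l)}|<\frac12$. By (7), there is a single stationary point, at $l=O(R^{2/3})$, where $\partial_l^2J^{(l)}\sim2c_1/R$. Poisson summation in $l$ and stationary phase yield (19).

### 4.2 Pair correlation

Here, we prove (2) by comparing the pair correlation on the scale of the mean spacing with that on a coarser scale, where (16) suffices. For real $f\in C_c^\infty(\mathbb R)$, let

$$S(\tau)=\sum_{m\in\mathcal W}\ \sum_{\tilde m\ne m}\tau f\big(\tau(E_m-E_{\tilde m})\big).$$

The mean spacing corresponds to $\tau=T=R^{2/3}$. Choose $\tau_0\asymp R^{-1/3-1/32}$ with $T/\tau_0$ a power of $2$. Integrating by parts against (16) gives

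$$S(\tau_0)=\Big(\int f\Big)\sum_{m\in\mathcal W}d(F(m))+O(R^{8/3-1/32}).\tag{20}$$

We will show that there is $c>0$ such that, for each fixed $A$,

$$\int_{-A}^A\!\int_{-A}^A|S(2\tau)-S(\tau)|\,da\,d\omega\lesssim R^{8/3-c}\qquad\text{for }\tau_0\le\tau\le T.\tag{21}$$

The difference $S(2\tau)-S(\tau)$ is the sum of $\tau f_1(\tau(\delta_p+\omega h))$ over admissible pairs. Here $h=l-\tilde l$, and $f_1(x)=2f(2x)-f(x)$ has integral zero. We treat three kinds of pairs.

**Pairs with $h=0$.** By §2.2, each $m$ contributes $O(\tau+R^{-1/3})$. If $\tau>1$, only the $O(R)$ labels with bounded $\min(n,|l|)$ contribute at all. The total is $O(R^2)$ for every $\tau\le T$.

**Pairs in bad cubes with $h\ne0$.** Fix $a$, $m$ and $\tilde l$. As $\omega$ varies, only $O(1+R^{-1/3}(|h|+1/\tau))$ values of $\tilde\nu$ contribute. Each has an absolute $\omega$-integral $O(\min(\tau,1/|h|))$. The product of these bounds is $O(1/|h|+R^{-1/3})$. Summing over the bad triples of §3.2 gives $O(R^2\log R+\epsilon^\gamma R^{8/3})$.

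**Pairs in good cubes.** Fix a good cube and $h$, so that $|h|\ge\epsilon R$. Let $U(a,\omega)$ be the sum over $p\in\mathcal A$. Choose a smooth, compactly supported $\psi\ge0$ equal to $1$ on $[-A,A]$. Since the energies are exactly linear in $\omega$,

$$\int\psi(a)\int_{\mathbb R}U^2\,d\omega\,da=\frac1{|h|}\sum_{p,q\in\mathcal A}\int\psi(a)\,\tau f_2(\tau D(a))\,da,\tag{22}$$

where $f_2(x)=\int f_1(x+y)f_1(y)\,dy$. As $\int f_2=0$, we can write $f_2=f_3'$ with $f_3$ compactly supported. By (5) and (10), $|D'|\lesssim R^{2/3}$ and $|D''|\lesssim\epsilon^{-2}$.

Let $Y=R^{-1/3+1/16}$. Split the integral over $a$ using a smooth function of $D'/Y$ that equals $1$ for $|D'|\le Y$ and vanishes for $|D'|\ge2Y$. In the part where $|D'|\ge Y$, write $\tau f_2(\tau D)=(f_3(\tau D))'/D'$ and integrate by parts. The integral on the right of (22) is then at most a constant times

$$\int_{\operatorname{supp}\psi}\mathbf 1_{|D|\le C/\tau}\Big[\tau\,\mathbf 1_{|D'|\le2Y}+\Big(\frac1{|D'|}+\frac{\epsilon^{-2}}{|D'|^2}\Big)\mathbf 1_{|D'|\ge Y}\Big]da .\tag{23}$$

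We sum the integrand over $q$, for fixed $a$ and $p$. In the notation of §3.3, $\alpha=CR^{-1/3}/\tau\lesssim R^{1/32}$.

The first term gives $\tau\,\mathcal N(\alpha,2R^{1/16})$. For $\tau\le R^{2/3-1/8}$ we use (12). For larger $\tau$ we have $\alpha\lesssim R^{-7/8}$ and use (13). In both cases the result is $O(\epsilon^{-9}R^{5/3-1/16})$.

For the second term, divide the range of $|D'|$ into dyadic pieces $|D'|\asymp\beta R^{-1/3}$, with $R^{1/16}\le\beta\lesssim R$. By (12), its contribution is

$$\lesssim\sum_\beta\epsilon^{-5}R^{1+1/32}\,\beta\,\Big(\frac{R^{1/3}}\beta+\frac{\epsilon^{-2}R^{2/3}}{\beta^2}\Big)\lesssim\epsilon^{-7}R^{5/3-1/32}.$$

Since $|\mathcal A|\lesssim R^{8/3}$, (22) is $O(\epsilon^{-10}R^{10/3-1/32})$. By Cauchy-Schwarz, the integral of $|U|$ over $[-A,A]^2$ is $O(\epsilon^{-5}R^{5/3-1/64})$. There are $O(\epsilon^{-9})$ cubes and $O(R)$ values of $h$. So the good pairs contribute $O(\epsilon^{-14}R^{8/3-1/64})$. As $14/2000<1/64$, this proves (21).

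**Almost sure convergence.** Sum (21) over the $O(\log R)$ dyadic scales, and let $R$ run through $R_j=\kappa^{3j/4}$. The integrals of $R_j^{-8/3}|S(T)-S(\tau_0)|$ are summable in $j$. By (20), for almost every $(a,\omega)$,

$$S(T)=\Big(\int f\Big)\sum_{m\in\mathcal W}d(F(m))+o(R_j^{8/3}).\tag{24}$$

Outside a single null set, (24) holds for all rational $\kappa$ and for a countable family of $f$ that approximates indicators of intervals from above and below.

For $m\in\mathcal W$, we have $d(F(m))=\frac T4(1+O(\kappa-1))$. When $\xi_m-\xi_{\tilde m}$ is bounded, it equals $\frac T4(E_m-E_{\tilde m})(1+O(\kappa-1)+o(1))$. So the number of pairs with $m\in\mathcal W$, $\tilde m\neq m$ and $\xi_m-\xi_{\tilde m}\in B$ is

$$\big(|B|+O_B(\kappa-1)+o(1)\big)\,|\mathcal W| .$$

The windows $\mathcal W$ for $j=1,2,\dots$ partition all but finitely many labels. By (9) and (16), the set $\{\xi_m\le\Xi\}$ lies between two unions of initial windows, up to finitely many labels. Each union has $\Xi(1+O(\kappa-1)+o(1))$ elements. Summing over windows, letting $\Xi\to\infty$ and then $\kappa\to1$, we obtain (2).

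### 4.3 Number variance

Suppose that (2) holds. The average $\langle\cdot\rangle_X$ is uniform in $x=E^{3/2}/6$. For bounded $y$, $N(E+y/d(E))$ counts the $\xi_i\le x+y+o(1)$, and by monotonicity the $o(1)$ does not affect the limits below.

Let $\mathsf n$ be the number of unfolded levels in an interval of length $L$ that moves with $x$. Then $\langle\mathsf n\rangle_X\to L$ by (16). Two levels at distance $|s|$ both lie in the interval for a set of $x$ of length $(L-|s|)_+$. Hence (2) gives

$$\langle\mathsf n(\mathsf n-1)\rangle_X\to\int(L-|s|)_+\,ds=L^2,\qquad\text{so that}\qquad\Sigma_X^2(L)\to L.\tag{25}$$

### 4.4 Spectral rigidity

**Windows of fixed length.** Again assume (2). For $0\le y\le L$, let $\eta(y)$ be the number of levels in the first $y$ mean spacings of the window, minus $y$. By (25) and polarization, $\langle\eta(y)\eta(\tilde y)\rangle_X\to\min(y,\tilde y)$, and the convergence is bounded.

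Now $L\Delta_3$ is the squared norm of $\eta$ after removing its components along the orthogonal functions $1$ and $2y-L$. In the limit, the full squared norm averages to $L^2/2$, and those of the two components to $L^2/3$ and $L^2/10$. Thus

$$\langle\Delta_3\rangle_X\to L\Big(\frac12-\frac13-\frac1{10}\Big)=\frac L{15}.$$

This completes the proof of Theorem 1.

**Upper bound on the saturation value.** Let $(a,\omega)$ be arbitrary. For $L\le X^{15/16}$, the energy window has width $O(X^{7/16})$. On it, $M$ differs from its tangent line by $O(X^{-1/2}X^{7/8})=O(X^{3/8})$. Using this line as a trial fit and applying (17) gives the upper bound in (3).

**Lower bound on the saturation value.** Put $s=X^{1/4}$. Let $w$ be the second derivative of a smooth, even, nonnegative bump supported in $|x|\le\min(b/2,1/5)$. Then $w$ is orthogonal to affine functions, and $\hat w\ne0$ on $(0,1]$. Define

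$$W(E)=\int N(E+sx)\,w(x)\,dx .$$

For $E\in[X,2X]$, write the sum in (19) as an integral against $dN$ and integrate by parts. The resulting test function of $x$ has Fourier support in a fixed compact subset of $(0,1)$. Dividing its transform by $\hat w$ expresses the sum as $\int W(E+sx)\chi_E(x)\,dx$, where the $\chi_E$ are Schwartz functions with bounds uniform in $E$ and $X$.

Apply Cauchy-Schwarz and (19), and average over $1.4X\le E\le1.6X$. The tails of $\chi_E$ are negligible because $W$ grows polynomially. We obtain

$$\frac1X\int_{1.3X}^{1.7X}W^2\,dE\gtrsim X^{3/4}.\tag{26}$$

If $L\ge bX^{3/4}$, the window defining $\Delta_3(L,E)$ has half-width at least $\sqrt2\,bs$. Subtracting the best-fit line from $N$ leaves $W$ unchanged. By Young's inequality, the mean of $W^2$ over the middle half of the window is therefore $O(\Delta_3(L,E))$. Averaging over $E$ and using (26) gives the lower bound in (3). This completes the proof of Theorem 2.

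## 5 Discussion

We have shown that the two-level statistics of screwons are Poissonian for almost every coupling and wavenumber. We have also determined the saturation exponent of the rigidity for all of them. The value $3/4$ differs from the $1/2$ fitted in [3]. Our result is asymptotic, so it does not contradict the values computed there at finite energies, but it rules out extrapolating the fit. By (19), the orbits passing near the axis already produce fluctuations of the larger order.

The rotational energy plays an essential part in Theorem 1. At $\omega=0$, which is outside the range $\lambda,k>0$, the levels with $\pm l$ coincide and (2) fails. The proof does not identify the exceptional set, so it does not decide (2) at a prescribed point such as $\lambda=k=p_z=1$.

The exponential law for nearest neighbour spacings and the spacing ratio distributions seen in [3] involve correlations of all orders, and are not proved here. It would also be interesting to remove the logarithm from (3) and to express the saturation constant as a sum over periodic orbits.

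## A Evaluating the WKB error

Here, we prove (8). With $x=\log r$, the radial equation is $\psi''+Q\psi=0$, where $Q(x)=P(u)$ and $u=\exp(2x)$. Also $\int\sqrt{Q_+}\,dx=\pi I$.

We use Olver's turning point theorem [18, Ch. 11, Thm. 3.1]. On an interval where $Q$ has a single, simple zero, define $\zeta$ by $\zeta\zeta'^2=-Q$, with $\zeta=0$ at that zero. Put

$$V=\int\Big|\,|Q|^{-1/4}\big(|Q|^{-1/4}\big)''-\tfrac5{16}|Q|^{1/2}|\zeta|^{-3}\Big|\,dx .$$

If $V\le1$, the solution recessive in the forbidden region is $|\zeta/Q|^{1/4}[\operatorname{Ai}(\zeta)+\varepsilon]$. The errors $\varepsilon$ and $d\varepsilon/d\zeta$ are $O(V)$ times the envelopes of $\operatorname{Ai}$ and $\operatorname{Ai}'$.

**Large $|l|$ and $I$.** Let $x_1<x_2$ be the turning points. Put $\ell=\min(1,x_2-x_1)$ and $\varrho=\min(1,|x-x_1|,|x-x_2|)$. We have $Q=(u-u_0)(u-u_1)(u_2-u)$, with $|u_0|\asymp u_2\asymp\sqrt E$ and $l^2\asymp Eu_1$. This factorization gives

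$$|Q|\gtrsim l^2\varrho^2\max(1,u/u_1),\qquad|Q'/Q|^2+|Q''/Q|\lesssim\varrho^{-2}\min(1,u/u_1).$$

Let $\Omega=|l|\ell^2$. Then $\Omega\gtrsim\min(|l|,I)$. This is clear if $\ell=1$. If $\ell<1$, then $Q\lesssim l^2\ell^2$ between the turning points, so $I\lesssim\Omega$.

Apply the theorem on each side of the midpoint of $[x_1,x_2]$. There are three contributions to $V$.

- Where $\varrho\ge\ell/4$, the first term contributes $\lesssim|l|^{-1}\int\varrho^{-3}\exp(-|x-x_1|)\,dx\lesssim1/\Omega$.
- In the same region, the second term is a constant times $\int d\sigma/\sigma^2$, where $\sigma=\frac23|\zeta|^{3/2}\gtrsim\Omega$. It also contributes $O(1/\Omega)$.
- Where $|x-x_i|\le\ell/4$, set $x=x_i+\ell y$. The equation becomes $\psi_{yy}+\Omega_i^2\,y\,q(y)\psi=0$ with $\Omega_i\gtrsim\Omega$. The function $q$ is analytic, with $|q|\asymp1$ uniformly on the disc $|y|\le\frac12$. This region contributes $O(1/\Omega_i)$.

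So $V\lesssim1/\Omega$. At the midpoint, both actions $\sigma$ are $\gtrsim\Omega$, and $|Q'|Q^{-3/2}\lesssim1/\Omega$. By the Airy asymptotics, each recessive solution has Prüfer angle $\sigma+\pi/4+O(1/\Omega)$ there. The angle is defined by $\tan\vartheta=\sqrt Q\,\psi/\psi'$, with the derivative taken towards the midpoint. Its branch is fixed because the Airy errors are small along the whole interval.

The two angles sum to $\pi(I+\frac12)+O(1/\Omega)$. By Sturm's oscillation theorem, $N_l(E)$ is the integer part of this sum divided by $\pi$. This proves (8) when $\min(|l|,I)\ge K_0$, for a large constant $K_0$.

**Remaining cases.** Here it is enough to show that $N_l=I+O(1)$. If $I<K_0\le|l|$, increase $E$ until $I=K_0$. Monotonicity then gives $N_l=O(1)$.

If $|l|<K_0$, split the line at $u=K_1/E$, with $K_1\gg K_0^2$ a constant. In the inner region the action is $O(1)$, and Sturm comparison with Bessel's equation shows that the regular solution has $O(1)$ zeros. In the outer region the estimates above hold with $\varrho=\min(1,|x-x_2|)$ and $|Q|\gtrsim Eu\varrho^2$. They give $V\lesssim K_1^{-1/2}+E^{-3/4}$. The solution recessive at infinity thus has $I+O(1)$ zeros there. By interlacing, so does the regular solution, and $N_l=I+O(1)$.

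Finally, when no classical motion is possible, $E$ lies below the effective potential and $N_l(E)=0$.
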